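\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of C*-diagonals up to homotopy]{C*-diagonals in Kirchberg algebras are unique up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

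\begin{document}

\begin{abstract}
Any two C$^*$-diagonals in a Kirchberg algebra $A$ are shown to be the endpoints of a C$^*$-diagonal in $C([0,1],A)$.
The proof provides groupoid models for morphisms: every embedding of a separable nuclear C$^*$-algebra with a given C$^*$-diagonal into a UCT Kirchberg algebra, either unital or with stable codomain, is asymptotically unitarily equivalent to one induced by twisted principal \'etale groupoids.
We also show that every $KK$-class between separable nuclear C$^*$-algebras with C$^*$-diagonals is a fraction of two embeddings that preserve diagonals and normalisers.
\end{abstract}

\maketitle

\section*{Introduction}

By the work of Kumjian (\cite{Ku86}) and Renault (\cite{Re08}), a C$^*$-diagonal in a separable C$^*$-algebra amounts to a presentation of that algebra by a twisted principal \'etale groupoid. For injective factors with separable predual, the corresponding theory is complete: Cartan subalgebras exist, and Connes, Feldman and Weiss proved that they are unique up to an automorphism (\cite{CFW81}). One would like both an existence theorem and a uniqueness theorem for the C$^*$-algebras covered by the Elliott classification programme.

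Existence has recently been settled. Li treated the stably finite case (\cite{Li20}). In the purely infinite case, Sibbel and Winter found a C$^*$-diagonal with Cantor spectrum in $\O_2$ (\cite{SW}). Evington and Sibbel did the same for $\O_k$ with $k<\infty$ (\cite{ES25}), and then constructed C$^*$-diagonals in all Kirchberg algebras that satisfy the universal coefficient theorem (UCT); see \cite{ES26a,ES26b}. The UCT is necessary by a theorem of Barlak and Li (\cite{BL17}).

Uniqueness up to an automorphism is false in the C$^*$-setting (\cite{LR19,Li22}), even for C$^*$-diagonals with Cantor spectrum in the CAR algebra (\cite{KW}). Evington and Sibbel nevertheless anticipate a K-theoretic classification in which C$^*$-diagonals have a prominent place (\cite{ES25}). This paper gives such a classification for Kirchberg algebras, with homotopy in place of conjugacy.

We call two C$^*$-diagonals $D_0,D_1$ in a separable nuclear C$^*$-algebra $A$ \emph{homotopic} if there is a C$^*$-diagonal $\mathcal D\subseteq C([0,1],A)$ with $\ev_0(\mathcal D)=D_0$ and $\ev_1(\mathcal D)=D_1$. Each $\ev_t(\mathcal D)$ is then a C$^*$-diagonal in $A$, and the conditional expectations onto these subalgebras form a point-norm continuous path. In general there are obstructions to homotopy. For example, both double covers of the circle occur as spectra of C$^*$-diagonals in $C(\mathbb T,M_2)$, and a homotopy cannot change the cover. Our main result says that in a Kirchberg algebra there are none.

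\begin{introthm}\label{thm:A}
Any two C$^*$-diagonals in a Kirchberg algebra are homotopic.
\end{introthm}

No assumption is made on the spectra, the twists or the diagonal dimensions. Together with the Kirchberg--Phillips theorem (\cite{Ki95,Ph00}), Theorem \ref{thm:A} classifies Kirchberg algebras equipped with a C$^*$-diagonal, up to isomorphism and homotopy, by $(K_0,[1],K_1)$ in the unital case and by $(K_0,K_1)$ in the stable case.

We obtain Theorem \ref{thm:A} from a result about maps. A \emph{pair} will mean a separable nuclear C$^*$-algebra with a chosen C$^*$-diagonal. An \emph{embedding of pairs} is an injective $^*$-homomorphism that maps the diagonal into the diagonal and normalisers to normalisers. These are exactly the maps induced by groupoids: one pulls back along a proper, fibrewise bijective surjection and then includes an open subgroupoid (\cite[Proposition 5.4]{Li20}).

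\begin{introthm}\label{thm:B}
Let $B$ be a UCT Kirchberg algebra, let $C_1,\dots,C_n$ be pairs, and let $\phi_i:C_i\to B$ be injective $^*$-homomorphisms. Suppose that $B$ is stable, or that all the algebras and maps are unital. Then there is a C$^*$-diagonal $E\subseteq B$ such that each $\phi_i$ is asymptotically unitarily equivalent to an embedding of pairs $C_i\to(B,E)$.
\end{introthm}

The existence of a C$^*$-diagonal in $B$ is the case $C_1=\C$, where \cite{ES26b} gives more, namely an untwisted model. For general morphisms a twist is unavoidable (Remark \ref{rmk:twist}). Taking $\phi_1=\phi_2=\id_B$ shows that any two C$^*$-diagonals in $B$ have a common refinement, and mapping cylinders then produce the homotopy in Theorem~\ref{thm:A}. If $B$ is strongly self-absorbing, the tensor product of the two diagonals is already a common refinement. This shortcut is not available for $\O_3$, or for most other Kirchberg algebras.

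The same method describes $KK$-theory between arbitrary pairs, which need be neither simple nor infinite.

\begin{introthm}\label{thm:C}
Let $A$ and $B$ be pairs and let $x\in KK(A,B)$. Then there are a pair $Q$ and embeddings of pairs $f:A\to Q$ and $w:B\to Q$ such that $w$ is a $KK$-equivalence and $x=[w]^{-1}[f]$.
\end{introthm}

The constructions in \cite{SW,ES25,ES26a,ES26b} start from specially chosen graphs, whereas here the groupoids of the $C_i$ are prescribed and arbitrary. We enlarge them repeatedly, killing one unwanted K-theory class at a time. A class can be killed once it is represented by a map of pairs, and the main difficulty is to find such a representative. We use Tu's proof of the Baum--Connes conjecture for amenable groupoids (\cite{Tu99}) to move the class into a proper open subgroupoid of a suspension. There, Snaith's description of K-theory in terms of line bundles (\cite{Sn81}) moves it into an abelian hereditary subalgebra, which can be adjoined to the diagonal.

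This step is in the spirit of the geometric cycles of Baum--Douglas and Emerson--Meyer (\cite{BD82,EM10}). To keep all groupoids principal, we use the device from \cite{SW,ES25} of coupling an isometry to a Cantor minimal system. Pure infiniteness comes from a construction of Kumjian (\cite{Ku04}), and the passage to the limit follows Li (\cite{Li20}). Homotopies of twists over a fixed groupoid were studied by Gillaspy and B\"onicke (\cite{Gi15,Bo21}), who gave conditions under which they preserve K-theory. In our homotopies the groupoid varies as well.

\subsection*{Structure of paper}
Background material is collected in Section \ref{sec:prelim}. Section \ref{sec:constructions} gives three ways of enlarging pairs. In Section \ref{sec:K-theory}, we show that every K-theory class of a pair is represented by a map of pairs after an enlargement. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:morphisms}, and Theorem \ref{thm:A} in Section \ref{sec:homotopy}.

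\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Tensor products are minimal, and ``spanned'' refers to the closed linear span. The algebra obtained by adjoining a new unit to $A$ is denoted by $A^\sim$, and the compact operators by $\K$. We put $S^n=C_0(\R^n)$, so that $S^0=\C$, and write $\Sph^n=\R^n\cup\{\infty\}$ for the sphere. The class of a $^*$-homomorphism $\phi$ in $KK$-theory is $[\phi]$. Kasparov products are written in the order of composition, and $K_j(A)$ is identified with $KK(S^j,A)$.

\subsection{\texorpdfstring{C$^*$}{C*}-diagonals}
Let $D\subseteq A$ be an abelian C$^*$-subalgebra. An element $n\in A$ is a \emph{normaliser} of $D$ if $nD^\sim n^*\cup n^*D^\sim n\subseteq D$. It is \emph{free} if moreover $n^2=0$. We work with Kumjian's original definition.

\begin{dfn}[\cite{Ku86}]
The subalgebra $D$ is a \emph{C$^*$-diagonal} in $A$ if there is a faithful conditional expectation $A\to D$, and $A$ is spanned by $D$ and the free normalisers of $D$.
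\end{dfn}

For separable $A$, this is equivalent to $D$ being a Cartan subalgebra whose pure states extend uniquely to states of $A$ (\cite[Proposition 5.11]{Re08}). In particular, $D$ is maximal abelian and contains an approximate unit for $A$.

If $n$ is a free normaliser of $D$, then $n=\lim_k(nn^*)^{1/k}n(n^*n)^{1/k}$, where the outer factors are orthogonal elements of $D$. Suppose that $\phi:A\to M$ is a $^*$-homomorphism and that $\E$ is a conditional expectation of $M$ onto an abelian subalgebra containing $\phi(D)$. It follows that
\begin{equation}\label{eqn:free}
\E(\phi(n))=0.
\end{equation}
This gives the following way to recognise C$^*$-diagonals.

\begin{lem}\label{lem:subalgebra}
Let $M$ be a C$^*$-algebra with a faithful conditional expectation $\E$ onto an abelian subalgebra $\Delta$. Let $Q\subseteq M$ be a C$^*$-subalgebra spanned by elements of $\Delta$ and free normalisers of $\Delta$. Then $Q\cap\Delta$ is a C$^*$-diagonal in $Q$, and it is normalised by every normaliser of $\Delta$ that lies in $Q$.
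\end{lem}
\begin{proof}
The last assertion is immediate, and $\E(Q)\subseteq Q\cap\Delta$ by \eqref{eqn:free}.
\end{proof}

We denote the diagonal of a pair $A$ by $D_A$, and we allow $A=0$. A \emph{morphism} of pairs is a $^*$-homomorphism that maps the diagonal into the diagonal and normalisers to normalisers. From now on, an \emph{embedding} means an injective morphism. Morphisms intertwine the conditional expectations by \eqref{eqn:free}.

Separable abelian C$^*$-algebras are pairs, as are $M_n$ and $\K$ with their usual diagonals. It is clear from the definition that pairs are closed under countable direct sums, unitisations, tensor products and corners by diagonal projections. They are also closed under sequential inductive limits along embeddings (\cite[Theorem 1.10]{Li20}). A sum of two morphisms with orthogonal ranges is a morphism.

\subsection{\'Etale groupoids}\label{subsec:groupoids}
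Every pair has the form $C_0(\G^{(0)})\subseteq C_r^*(\G,\Sigma)$, where $\G$ is a second countable, locally compact, Hausdorff, principal, \'etale groupoid and $\Sigma$ is a twist (\cite{Ku86,Re08}). Nuclearity implies that $\G$ is amenable (\cite[Theorem 5.4]{Ta14}) and that the algebra satisfies the UCT (\cite[Theorem 1.1]{BL17}).

For $x\in\G^{(0)}$, let $\pi_x$ be the regular representation on the $\ell^2$-space of the orbit of $x$. This is the GNS representation of the unique state extending $x$. The diagonal acts by evaluation at the points of the orbit. Normalisers act by \emph{monomial} matrices, that is, matrices with at most one non-zero entry in each row and column.

Let $A$ be a non-zero pair. Sum the $\pi_x$ over a countable dense set of points, repeating each infinitely often. This gives a faithful non-degenerate representation $\pi:A\to B(\ell^2(\Omega))$, with $\Omega$ countable and $\pi(A)\cap\K=0$, under which $D_A$ acts diagonally and normalisers act by monomial matrices. We call $\pi$ a \emph{monomial representation}.

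\begin{lem}\label{lem:morphism}
Let $A$ and $B$ be pairs and let $\phi:A\to B$ be a $^*$-homomorphism with $\phi(D_A)\subseteq D_B$. Suppose that $A$ is spanned by a set $\mathcal N$ of normalisers whose images are normalisers. Then $\phi$ is a morphism. In particular, tensor products of morphisms are morphisms.
\end{lem}
\begin{proof}
Let $n\in A$ be a normaliser, let $y$ be a character of $D_B$, and put $\sigma=\pi_y\circ\phi$. We claim that $\sigma(n)\delta_y$ is a multiple of a standard basis vector. If $x=y\circ\phi|_{D_A}$ is zero, then $\sigma(A)\delta_y=0$. Otherwise $x$ is a character, and the cyclic subrepresentation of $\sigma$ generated by $\delta_y$ is $\pi_x$, by uniqueness of state extensions. Its Hilbert space is an orthogonal sum of one-dimensional eigenspaces for $D_A$, and each normaliser sends $\delta_y$ into one of them. As $\mathcal N$ spans $A$, each of these lines contains a non-zero vector $\sigma(m)\delta_y$ with $m\in\mathcal N$. Such a vector is a multiple of a basis vector, which proves the claim.

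Applying the claim to $n$ and $n^*$ and to all $y$ shows that $\phi(n)$ is monomial in every regular representation of $B$. Hence, the elements of $\phi(n)D_B^\sim\phi(n)^*$ and $\phi(n)^*D_B^\sim\phi(n)$ commute with $D_B$, and so belong to it.
\end{proof}

We call a pair $P$ \emph{proper} if its groupoid $\G$ is proper, meaning that $(r,s):\G\to\G^{(0)}\times\G^{(0)}$ is a proper map. In this case, $P$ has continuous trace (\cite{MW92}). Moreover, every unit has a neighbourhood that meets each orbit at most once. Therefore,
\begin{equation}\label{eqn:proper}
D_P\text{ is spanned by positive elements }d\text{ with }dPd\subseteq D_P.
\end{equation}
Abelian pairs, $M_n$ and $\K$ are proper, and so are tensor products of proper pairs.

\subsection{K-theoretic preliminaries}
We use three substantial theorems. The first is the classification of Kirchberg algebras and of maps into them (\cite{Ki95,Ph00}), in the form given in \cite[Theorems B and C]{Ga24}. Recall that a Kirchberg algebra is either unital or stable (\cite{Zh92}).

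\begin{thm}[Kirchberg--Phillips]\label{thm:KP}
Let $B$ be a Kirchberg algebra.
\begin{enumerate}[(i)]
\item Let $Q$ be a Kirchberg algebra and let $y\in KK(Q,B)$ be invertible. Suppose that both algebras are stable, or that both are unital and $y[1_Q]=[1_B]$. Then $y$ is the class of an isomorphism.
\item Let $C$ be separable and nuclear, and let $\phi,\psi:C\to B$ be injective $^*$-homomorphisms with $[\phi]=[\psi]$. Suppose that $B$ is stable, or that $C,B,\phi,\psi$ are unital. Then $\phi$ and $\psi$ are asymptotically unitarily equivalent, via a norm-continuous path of unitaries in the multiplier algebra $M(B)$.
\end{enumerate}
\end{thm}

The second is due to Tu; see \cite[Lemmes 3.5 and 7.2, and Section 9]{Tu99}, or the summary in the proof of \cite[Theorem 3.1]{BL17}.

\begin{thm}[Tu]\label{thm:Tu}
Let $\G$ be a second countable, locally compact, Hausdorff, amenable, \'etale groupoid. Then there are a locally compact Hausdorff proper $\G$-space $Z$, a $(Z\rtimes\G)$-algebra $\mathcal A$, and a class in $KK^\G(\mathcal A,C_0(\G^{(0)}))$ that has a right inverse.
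\end{thm}

The algebra $\mathcal A$ may be graded. This makes no difference below, since we only use continuity, homotopy invariance and Morita invariance of the functors $KK(S^j,-)$.

Let $\Sigma$ be a twist over $\G$, with line bundle $L$. For a $\G$-algebra $\mathcal A$, we write $\mathcal A\rtimes_\Sigma\G$ for the reduced completion of the compactly supported sections of $r^*\mathcal A\otimes L$. This is the direct summand of $\mathcal A\rtimes_r\Sigma$ on which the central circle acts by the identity character. So Le Gall's descent (\cite{LG99}) gives a functor $x\mapsto x\rtimes_\Sigma\G$ from $KK^\G$ to $KK$. It sends a cycle $(\mathcal F,F)$ to the completed module of sections of $r^*\mathcal F\otimes L$, with $F$ acting pointwise.

Let $\H\subseteq\G$ be an open subgroupoid. For each $\G$-algebra $\mathcal A$, extension by zero gives an inclusion $\iota_{\mathcal A}:\mathcal A|_\H\rtimes_\Sigma\H\to\mathcal A\rtimes_\Sigma\G$. For $x\in KK^\G(\mathcal A,\mathcal B)$, we have
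\begin{equation}\label{eqn:descent}
[\iota_{\mathcal B}]\,(x|_\H\rtimes_\Sigma\H)=(x\rtimes_\Sigma\G)\,[\iota_{\mathcal A}].
\end{equation}
Indeed, convolution identifies the cycle on the left with the restriction of the cycle on the right to the submodule $C_0(\H^{(0)})\cdot(\mathcal F\rtimes_\Sigma\G)$. This submodule is invariant under $F$ and contains the range of the left action, so the restriction has the same class.

The third theorem concerns the stable homotopy groups of $\C P^\infty$ with a disjoint base point. They form a graded ring under the tensor product of line bundles.

\begin{thm}[Snaith, \cite{Sn81}]\label{thm:Snaith}
The ring homomorphism $\pi^s_*(\C P^\infty_+)\to K^{-*}(\mathrm{pt})$ defined by the tautological line bundle sends a class $\beta$ of degree two to the Bott generator, and it becomes an isomorphism when $\beta$ is inverted.
\end{thm}

\section{The main constructions}\label{sec:constructions}

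This section provides the enlargements of pairs that we need. Each of them allows $KK$-classes out of the original algebras to be extended. Call an embedding $w:A\to A'$ \emph{split} if $[w]$ has a left inverse in $KK(A',A)$. Throughout, $B$ denotes a separable C$^*$-algebra, and $\alpha$ is a fixed minimal homeomorphism of the Cantor space $X$.

We start with a two-sided Toeplitz extension. Fix $x_0\in X$, and represent the pair $\mathcal B=C(X)\rtimes_\alpha\Z$ on $\ell^2(\Z)$ by $f\delta_k=f(\alpha^kx_0)\delta_k$ and $u\delta_k=\delta_{k+1}$. As $\mathcal B$ is simple and unital, this representation is faithful and its image contains no non-zero compact operator. Let $e_+$ and $e_-$ be the projections onto $\C\delta_0$ and $\C\delta_{-1}$, and set $v=u(1-e_-)$. Then
\begin{equation}\label{eqn:v}
v^*v=1-e_-\qquad\text{and}\qquad vv^*=1-e_+.
\end{equation}
The algebra $\mathcal E=C^*(C(X),v)$ leaves $\ell^2(\Z_{\geq0})$ and $\ell^2(\Z_{<0})$ invariant. Write $\lambda_\pm:\mathcal E\to\mathcal E_\pm$ for the two restriction maps, and $\K_\pm$ for the compact operators on the two subspaces. There is an extension
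\begin{equation}\label{eqn:Toeplitz}
0\longrightarrow\K_+\oplus\K_-\longrightarrow\mathcal E\overset{q}{\longrightarrow}\mathcal B\longrightarrow0
\end{equation}
in which $a-q(a)$ is compact for all $a\in\mathcal E$. The quasihomomorphism $(\id,q)$ defines a class $\rho\in KK(\mathcal E,\C)$ with $\rho[e_+]=\rho[e_-]=1$.

The algebra $\mathcal E$ is spanned by the matrix units of $\K_\pm$, the elements $fv^k$ with $f\in C(X)$ and $k\geq0$, and their adjoints. If $k>0$, then $\alpha^k$ has no fixed points, so $(fv^k)^2=0$ whenever $f$ has small support. By Lemma \ref{lem:subalgebra}, the diagonal operators make $\mathcal E$ and $\mathcal E_\pm$ into pairs. By Lemma \ref{lem:morphism}, $q$ and $\lambda_\pm$ are morphisms.

\begin{prp}\label{prop:amalgam}
Let $f_\pm:P\to A_\pm$ be morphisms. Then there are a pair $Q$ and embeddings $j_\pm:A_\pm\to Q$ such that
\begin{enumerate}[(i)]
\item $[j_+f_+]=[j_-f_-]$;
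\item if $y_\pm\in KK(A_\pm,B)$ satisfy $y_+[f_+]=y_-[f_-]$, then there is $y\in KK(Q,B)$ with $y[j_\pm]=y_\pm$;
\item if $f_+$ is a split embedding, then so is $j_-$.
\end{enumerate}
\end{prp}
\begin{proof}
Consider the morphism
\[
\Theta=(q\otimes\id,\ \lambda_+\otimes f_+,\ \lambda_-\otimes f_-):\mathcal E\otimes P\to(\mathcal B\otimes P)\oplus(\mathcal E_+\otimes A_+)\oplus(\mathcal E_-\otimes A_-)
\]
and the ideal $I=(\K_+\otimes A_+)\oplus(\K_-\otimes A_-)$ of its codomain. Set $Q=\Theta(\mathcal E\otimes P)+I$ and $j_\pm(a)=e_\pm\otimes a$. Projection onto the first summand gives an extension
\begin{equation}\label{eqn:Q}
0\longrightarrow I\longrightarrow Q\longrightarrow\mathcal B\otimes P\longrightarrow0,
\end{equation}
so $Q$ is separable and nuclear. By Lemma \ref{lem:subalgebra}, $Q$ is a pair and the $j_\pm$ are embeddings.

(i) We have $j_\pm f_\pm(a)=\Theta(e_\pm\otimes a)$, and $[e_+]=[e_-]$ in $K_0(\mathcal E)$ by \eqref{eqn:v}.

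(ii) The map $\Theta$ induces a map of extensions from \eqref{eqn:Toeplitz}, tensored with $P$, to \eqref{eqn:Q}, and this is the identity on the quotients. Both extensions are semisplit by nuclearity, so they give six-term exact sequences in $KK(-,B)$. View $(y_+,y_-)$ as an element of $KK(I,B)$, and put $x=y_\pm[f_\pm]$. The pullback of $(y_+,y_-)$ to $(\K_+\oplus\K_-)\otimes P$ is $(x,x)$. This is the restriction of $\rho\otimes x\in KK(\mathcal E\otimes P,B)$, so its boundary in $KK^1(\mathcal B\otimes P,B)$ vanishes. By naturality, the boundary of $(y_+,y_-)$ vanishes too. Hence, $(y_+,y_-)$ extends to $Q$.

(iii) Let $r$ be a left inverse of $[f_+]$, and apply (ii) with $y_+=[f_-]r$ and $y_-=[\id_{A_-}]$.
\end{proof}

The embeddings $j_+$ and $j_-$ have orthogonal ranges. For unital algebras, we need a version in which they share a unit.

\begin{prp}\label{prop:unital}
Let $A_\pm$ be non-zero unital pairs, and let $y_\pm\in KK(A_\pm,B)$ satisfy $y_+[1]=y_-[1]$. Then there are a unital pair $C$, unital embeddings $\psi_\pm:A_\pm\to C$, and a class $x\in KK(C,B)$ with $x[\psi_\pm]=y_\pm$.
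\end{prp}
\begin{proof}
Apply Proposition \ref{prop:amalgam} to the unital maps $\C\to A_\pm$ to obtain $Q$, $j_\pm$ and $y$. By construction, $Q$ is unital. Put $p_\pm=j_\pm(1)$. The normaliser $V=\Theta(v)$ satisfies $V^*V=1-p_-$ and $VV^*=1-p_+$.

Let $\pi$ be a monomial representation of $A_+\otimes A_-$, with restrictions $\pi_\pm$ to $A_\pm$. By Lemma \ref{lem:subalgebra}, $F=\pi(A_+\otimes A_-)+\K$ is a pair. Let $e\in\K$ be a diagonal rank one projection. As $F$ is a split extension of $A_+\otimes A_-$ by $\K$, there is $\sigma\in KK(F,\C)$ with $\sigma[e]=1$ and $\sigma[\pi]=0$. Define embeddings $\chi_\pm:A_\pm\to Q\otimes F$ by
\[
\chi_\pm(a)=j_\pm(a)\otimes e+(1-p_\pm)\otimes\pi_\pm(a).
\]
Then $(y\otimes\sigma)[\chi_\pm]=y_\pm$ and $\chi_\pm(1)=1\otimes e+(1-p_\pm)\otimes(1-e)$. The normaliser $W=1\otimes e+V\otimes(1-e)$ satisfies $W^*W=\chi_-(1)$ and $WW^*=\chi_+(1)$. Let $C$ be the corner of $Q\otimes F$ given by $\chi_+(1)$, let $x$ be the restriction of $y\otimes\sigma$, and set $\psi_+=\chi_+$ and $\psi_-=W\chi_-(\cdot)W^*$.
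\end{proof}

The last construction combines Kumjian's algebras (\cite{Ku04}) with the use of $\alpha$ in \cite{SW,ES25}.

\begin{prp}\label{prop:infinite}
For every pair $A$, there are a unital pair $T$ and a split embedding $A\subseteq T$ with $1_T\notin A$ such that the following holds. For every positive $a\in A$ of norm one and every $\epsilon>0$, there is an isometry $t\in T$ with $\|t^*at-1_T\|<\epsilon$.
\end{prp}
\begin{proof}
Let $\pi$ be a monomial representation of $A^\sim$ on $\ell^2(\Omega)$, and set $R=A^\sim\otimes C(X)$. Make the Hilbert module $\ell^2(\Omega)\otimes R$ into a correspondence over $R$ by letting $a\otimes f$ act on the left as $\pi(a)\otimes(1\otimes(f\circ\alpha))$. Let $T$ be its Toeplitz--Pimsner algebra. Then $T$ is separable and nuclear (\cite[Theorem 7.2]{Ka04}), and $R\subseteq T$ is a $KK$-equivalence (\cite[Theorem 4.4]{Pi97}). The inclusions $A\subseteq A^\sim$ and $A^\sim\subseteq R$ have left inverses in $KK$, so $A\subseteq T$ has one too.

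The algebra $T$ acts on the Fock module $\ell^2(\Omega^*)\otimes R$, where $\Omega^*$ is the set of finite words. It is generated by $R$ and the isometries $t_\omega$ that prefix a letter $\omega\in\Omega$. An element $a\in A^\sim$ acts by left multiplication on the summand of the empty word, and by applying $\pi(a)$ to the first letter elsewhere. A function $f\in C(X)$ acts as $f\circ\alpha^{|\mu|}$ on the summand of the word $\mu$.

Let $\Delta=\ell^\infty(\Omega^*,D_R)$. Applying the expectation of $R$ to the diagonal matrix entries gives a faithful conditional expectation from the adjointable operators onto $\Delta$. The isometries $t_\omega$, the elements of $C(X)$ and the normalisers in $A^\sim$ all normalise $\Delta$. So $T$ is spanned by the normalisers
\[
c=t_\mu(n\otimes f)t_\nu^*\qquad(\mu,\nu\in\Omega^*,\ f\in C(X)),
\]
where $n\in A^\sim$ is either diagonal or a free normaliser. If $\mu=\nu$, then $c\in\Delta$ or $c^2=0$. If $\mu\neq\nu$ have the same length, then $c^2=0$. If $|\mu|\neq|\nu|$, then
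\[
c^2=t_\mu nt_\nu^*\,(f\circ\alpha^{-|\nu|})(f\circ\alpha^{-|\mu|})\,t_\mu nt_\nu^*,
\]
which vanishes when $f$ has small support. By Lemma \ref{lem:subalgebra}, $T$ is a pair and $A\subseteq T$ is an embedding.

Finally, for a unit vector $\xi\in\ell^2(\Omega)$, the isometry $t=\sum_\omega\xi_\omega t_\omega$ satisfies $t^*at=\langle\xi,\pi(a)\xi\rangle1_T$. The last assertion follows because $\pi$ is faithful.
\end{proof}

\section{K-theory of pairs}\label{sec:K-theory}

Proposition \ref{prop:amalgam}, with $A_-=0$, kills the class of a morphism. The aim of this section is to show that every K-theory class can be brought into this form.

\begin{dfn}
Let $P$ and $A$ be pairs. A class $x\in KK(P,A)$ is \emph{geometric} if there are a split embedding $w:A\to A'$ and a morphism $f:P\to A'$ with $[w]x=[f]$.
\end{dfn}

Classes of morphisms are geometric. If $w$ is a split embedding and $[w]x$ is geometric, then so is $x$. If $x$ is geometric, then so is $x\otimes\id_C$ for every pair $C$.

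\begin{lem}\label{lem:calculus}
Kasparov products of geometric classes are geometric. The inverse of a geometric $KK$-equivalence is geometric.
\end{lem}
\begin{proof}
Let $x_1\in KK(P,A)$ and $x_2\in KK(A,C)$ be geometric, with $[w_i]x_i=[f_i]$. Apply Proposition \ref{prop:amalgam} to $f_+=w_1$ and $f_-=f_2$. Then $j_-w_2$ is a split embedding, and
\[
[j_-w_2]x_2x_1=[j_-f_2]x_1=[j_+w_1]x_1=[j_+f_1].
\]

Now let $x\in KK(P,A)$ be a geometric $KK$-equivalence, with $[w]x=[f]$. We may assume that $f$ is injective. Indeed, $[e_+]=0$ in $K_0(\mathcal E_+)$ by \eqref{eqn:v}, so we can replace $A'$ by $A'\oplus(\mathcal E_+\otimes P)$ and $f$ by $a\mapsto(f(a),e_+\otimes a)$. Then $f$ is a split embedding, and $[f]x^{-1}=[w]$.
\end{proof}

The next lemma is where twists enter the construction.

\begin{lem}\label{lem:hereditary}
Let $P$ be a proper pair and let $J\subseteq P$ be an abelian hereditary C$^*$-subalgebra. Then the class of the inclusion $J\to P$ is geometric.
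\end{lem}
\begin{proof}
Consider the linking algebra
\[
P'=\begin{pmatrix}J&\overline{JP}\\ \overline{PJ}&P\end{pmatrix}\subseteq M_2(P).
\]
It has a faithful conditional expectation onto $J\oplus D_P$. Its upper right corner is spanned by elements $c=bad$ with $b\in J$, $a\in P$ and $d$ as in \eqref{eqn:proper}. These give free normalisers, since $cD_P^\sim c^*\subseteq bPb^*\subseteq J$ and $c^*J^\sim c\subseteq dPd\subseteq D_P$. Hence, $P'$ is a pair, and the corner inclusions $f:J\to P'$ and $w:P\to P'$ are embeddings. The corner $P$ is full, so $[w]$ is invertible, and its inverse is given by the inclusion $P'\subseteq M_2(P)$. Therefore, $[w]^{-1}[f]$ is the class of $J\to P$.
\end{proof}

\begin{lem}\label{lem:Bott}
Every $KK$-equivalence between two pairs, each of the form $S^m\otimes M_n$ or $S^m\otimes\K$, is geometric.
\end{lem}
\begin{proof}
We first treat the Bott class $b\in KK(\C,S^2)$. Let $h\in M_2(C(\Sph^2))$ be the Hopf projection and let $i:S^2\to C(\Sph^2)$ be the inclusion, so that $[i]b=[h]-[1]$. The corner given by $h$ is abelian. Hence, $[h]\in K_0(C(\Sph^2))$ is geometric by Lemmas \ref{lem:calculus} and \ref{lem:hereditary}.

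Apply Proposition \ref{prop:amalgam} to the unital map $\C\to C(\Sph^2)$ and the map $\C\to0$. This gives an embedding $j:C(\Sph^2)\to Q$ with $[j][1]=0$. The class $[i]$ has a left inverse that vanishes on $[1]$, and this left inverse extends to $Q$. So $ji$ is a split embedding. As $[ji]b=[j][h]$ is geometric, so is $b$.

Composing with a reflection of $\R^2$ shows that $-b$ is geometric as well. Every equivalence in the statement is a product of classes $\pm b\otimes\id$, corner embeddings, and their inverses. So the result follows from Lemma \ref{lem:calculus}.
\end{proof}

We now turn to proper pairs. The following is a C$^*$-algebraic form of Snaith's theorem for twisted K-theory; compare \cite{ABG10}.

\begin{prp}\label{prop:rank-one}
Let $P$ be a separable continuous trace C$^*$-algebra and let $z\in K_j(P)$. Then there are $m,n\geq0$, with $n$ and $m-j$ even, and a $^*$-homomorphism
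\[
\phi:S^m\to S^n\otimes P\otimes\K
\]
whose image lies in an abelian hereditary subalgebra and whose class corresponds to $z$ under Bott periodicity and stability.
\end{prp}
\begin{proof}
By Dixmier--Douady theory (\cite[Chapter 5]{RW98}), $P\otimes\K$ is the algebra $\Gamma_0(Y,\mathcal V)$ of sections of a locally trivial bundle $\mathcal V$ with fibre $\K$ over the spectrum $Y$ of $P$. Such bundles are classified by $\check H^3(Y,\Z)$. We shall find $\phi$ of the form
\begin{equation}\label{eqn:rank-one}
\phi(f)=(f\circ\xi)\,p,
\end{equation}
where $p$ is a continuous field of rank one projections over an open set $V\subseteq\R^n\times Y$, and $\xi:V\to\R^m$ is a proper map. Its image then lies in the abelian hereditary subalgebra $C_0(V)p$.

We first reduce to finite complexes. The class $z$ comes from $\Gamma_0(U,\mathcal V)$ for some relatively compact open set $U\subseteq Y$. Write $(\overline U,\partial U)$ as the inverse limit of a sequence of finite CW pairs. By continuity of \v Cech cohomology, $\mathcal V|_{\overline U}$ is pulled back from some stage. By continuity of K-theory, the class is pulled back from a later stage. Pulling back, and extending by zero, preserve the form \eqref{eqn:rank-one}. So we may assume that $Y=L\setminus L'$, where $(L,L')$ is a finite CW pair and $\mathcal V$ is defined over $L$.

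Let $\mathbb P(\mathcal V)$ be the bundle of rank one projections in $\mathcal V$. Its fibre is the projective Hilbert space, which is a model for $\C P^\infty$. For $k\in\Z$ and $n$ large, consider the sections of the fibrewise smash product $\Sph^{n+k}\wedge\mathbb P(\mathcal V)_+$ over $\Sph^n\times L$ that equal the base point over $(\{\infty\}\times L)\cup(\Sph^n\times L')$. Let $h^k(L,L';\mathcal V)$ be the direct limit, under suspension, of the sets of homotopy classes of these sections. This is the twisted cohomology theory of the fibrewise suspension spectrum of $\mathbb P(\mathcal V)_+$ (see \cite[Chapter 20]{MS06}). It satisfies excision and has long exact sequences for triples of subcomplexes of $L$. Its value on a point is $\pi^s_{-k}(\C P^\infty_+)$.

On the open set where it differs from the base point, a section has the form $(\xi,p)$, and so it defines a $^*$-homomorphism \eqref{eqn:rank-one} with $m=n+k$. Taking $KK$-classes gives maps
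\[
h^k(L,L';\mathcal V)\to K_k(\Gamma_0(L\setminus L',\mathcal V)),
\]
where the index on the right is read modulo two. These maps commute with pullbacks and suspensions, and hence with the long exact sequences. They also respect exterior products, which on the left are given by $(p,p')\mapsto p\otimes p'$. For a point, they form the ring homomorphism of Theorem \ref{thm:Snaith}.

The exterior product with $\beta$ is a natural map $h^k(L,L';\mathcal V)\to h^{k-2}(L,L';\mathcal V\otimes\K)$ that corresponds to Bott periodicity. We therefore obtain a natural map
\begin{equation}\label{eqn:Snaith}
\varinjlim_l h^{k-2l}(L,L';\mathcal V\otimes\K^{\otimes l})\longrightarrow K_k(\Gamma_0(L\setminus L',\mathcal V)).
\end{equation}
Direct limits are exact, so the left side still has long exact sequences. Suppose that $L\setminus L'$ is a single cell. The pullback of $\mathcal V$ to the corresponding disc is trivial, so \eqref{eqn:Snaith} is an isomorphism by excision and Theorem \ref{thm:Snaith}. By the five lemma and induction on the number of cells, \eqref{eqn:Snaith} is always an isomorphism. A section representing the preimage of $z$, with $n$ chosen even, gives the required $\phi$.
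\end{proof}

Next, we show that after a suspension every K-theory class is carried by a proper open subgroupoid.

\begin{prp}\label{prop:assembly}
Let $A$ be a pair and let $z\in K_j(A)$. Then there are an even integer $N$, a proper pair $P$ and an embedding $P\to A\otimes M_N\otimes S^N$ whose range on $K_j$ contains the class corresponding to $z$.
\end{prp}
\begin{proof}
Write $A=C^*_r(\G,\Sigma)$. Take $Z$, $\mathcal A$ and $x\in KK^\G(\mathcal A,C_0(\G^{(0)}))$ from Theorem \ref{thm:Tu}, and set $R=\mathcal A\rtimes_\Sigma\G$. The class $x\rtimes_\Sigma\G\in KK(R,A)$ has a right inverse, so $z$ is the image of some $z_0\in K_j(R)$.

The action on $Z$ is proper, and it is free because $\G$ is principal. So the orbit space $Y$ is locally compact and Hausdorff, and $Z\to Y$ is a local homeomorphism. The algebra $R$ is a $C_0(Y)$-algebra. By continuity of K-theory, $z_0$ comes from the ideal $R_0=C_0(Y_0)R$ for some relatively compact open set $Y_0\subseteq Y$.

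\emph{Step 1: local sections.} There are open sets $V_1,\dots,V_N\subseteq Y$ covering $\overline{Y_0}$, continuous sections $\sigma_i:V_i\to Z$, and open bisections $B_{ik}\subseteq\G$ with $B_{ii}=\G^{(0)}$, such that the continuous maps $g_{ik}:V_i\cap V_k\to\G$ defined by $\sigma_i=g_{ik}\sigma_k$ take values in $B_{ik}$.

To see this, choose finitely many compact sets whose interiors cover $\overline{Y_0}$, with a local section defined near each of them. Given $y\in\overline{Y_0}$, choose one of these sets that contains $y$ in its interior. Inside it, choose an open neighbourhood of $y$ that misses all the compact sets not containing $y$, and on which the transition map to each of the remaining sections stays in a single open bisection. Now pass to a finite subcover by such neighbourhoods. Repeating a set if necessary, we make $N$ even.

Choose $\theta_i\in C_c(V_i)$ with values in $[0,3]$ such that $\max_i\theta_i=3$ on $Y_0$, and put $\theta=(\theta_1,\dots,\theta_N):Y\to\R^N$.

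\emph{Step 2: the subgroupoid.} Let $I\subseteq\{1,\dots,N\}$ be non-empty. By an \emph{$I$-cocycle} we mean a family $(\gamma_{ik})_{i,k\in I}$ with $\gamma_{ik}\in B_{ik}$ and $\gamma_{ik}\gamma_{kl}=\gamma_{il}$. An $I$-cocycle is determined by any one of the units $\gamma_{ii}$. Indeed, $\gamma_{ki}$ is the element of $B_{ki}$ with source $\gamma_{ii}$, and $\gamma_{kl}=\gamma_{ki}\gamma_{li}^{-1}$. These formulas also show that the set of units occurring as $\gamma_{ii}$ is open, and that the cocycle depends continuously on this unit.

Let $\G'=\G\times\{1,\dots,N\}^2\times\R^N$, where the second factor is the full equivalence relation and the third consists of units. With the pulled back twist, $\G'$ is the groupoid of the pair $A\otimes M_N\otimes S^N$. For $v\in\R^N$, put $I(v)=\{i:v_i\geq1\}$. Define
\[
\H=\{(\gamma_{ik},(i,k),v)\in\G' : v_i>1,\ v_k>1,\text{ and }\gamma\text{ is an }I(v)\text{-cocycle}\}.
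\]
This is a subgroupoid, because a cocycle is determined by any of its units. It is open, because $I(v')\subseteq I(v)$ for all $v'$ near $v$ and cocycles can be restricted to smaller index sets.

To see that $\H$ is proper, take a sequence $(\eta_l,(i,k),v^{(l)})$ in $\H$ whose ranges and sources converge in $\H^{(0)}$. The limit of the ranges is $(\gamma_{ii},(i,i),v)$ for some $I(v)$-cocycle $\gamma$, and $v_i,v_k>1$. Since $\eta_l\in B_{ik}$ and $r(\eta_l)\to r(\gamma_{ik})$, we have $\eta_l\to\gamma_{ik}$. So the sequence converges in $\H$. Hence, $P=C_r^*(\H,\Sigma)$ is a proper pair. Its inclusion in $A\otimes M_N\otimes S^N$ is an embedding by Lemma \ref{lem:morphism}.

\emph{Step 3: lifting the class.} Pull back $Z$, $\mathcal A$ and $x$ along the projection $\G'\to\G$. This gives the proper $\G'$-space $Z'=Z\times\{1,\dots,N\}\times\R^N$, the crossed product $R'=R\otimes M_N\otimes S^N$, and the descended class $(x\rtimes_\Sigma\G)\otimes\id$. Let $R_\H\subseteq R'$ be the crossed product by $\H$. By \eqref{eqn:descent}, it is enough to show that the class in $K_j(R')$ corresponding to $z_0$ comes from $R_\H$.

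Consider the open sets
\begin{align*}
U&=\{(y,v)\in Y_0\times\R^N:\|v-\theta(y)\|_\infty<1\},\\
O&=\{(\sigma_i(y),i,v):(y,v)\in U,\ \theta_i(y)>2\}\subseteq Z'.
\end{align*}
An arrow of $\G'$ that moves a point of $O$ into $O$ has the form $(g_{ik}(y),(i,k),v)$ with $(y,v)\in U$ and $v_i,v_k>1$. For every $l\in I(v)$, we have $\theta_l(y)>0$, and so $y\in V_l$. Thus, the transition maps at $y$ form an $I(v)$-cocycle, and the arrow belongs to $\H$. It follows that the hereditary subalgebra $R_O=\overline{C_0(O)R'C_0(O)}$ is contained in $R_\H$.

The image of $O$ in the orbit space $Y\times\R^N$ is $U$. So $R_O$ is full in the ideal $C_0(U)R'$. The shear $(y,v)\mapsto(y,v-\theta(y))$ induces an automorphism of $R_0\otimes M_N\otimes S^N$ that identifies this ideal with $R_0\otimes M_N\otimes C_0((-1,1)^N)$. Therefore, both inclusions in
\[
R_O\subseteq C_0(U)R'\subseteq R_0\otimes M_N\otimes S^N
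\]
are isomorphisms on K-theory. The class corresponding to $z_0$ thus comes from $R_O$, and hence from $R_\H$.
\end{proof}

\begin{thm}\label{thm:geometric}
Let $A$ be a pair. Then every element of $K_j(A)=KK(S^j,A)$ is geometric.
\end{thm}
\begin{proof}
First, let $P$ be a proper pair. The map $\phi$ in Proposition \ref{prop:rank-one} is a $^*$-homomorphism between abelian algebras, followed by the inclusion of an abelian hereditary subalgebra in the proper pair $S^n\otimes P\otimes\K$. So $[\phi]$ is geometric by Lemma \ref{lem:hereditary}. By Lemmas \ref{lem:calculus} and \ref{lem:Bott}, every element of $K_j(P)$ is geometric. The general case follows from Proposition \ref{prop:assembly} and the same two lemmas.
\end{proof}

\section{Groupoid models for morphisms}\label{sec:morphisms}

We now combine the previous two sections in an inductive limit. Theorems \ref{thm:B} and \ref{thm:C} are both consequences of the following result.

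\begin{thm}\label{thm:factor}
Let $C$ be a pair, let $B$ be a separable C$^*$-algebra satisfying the UCT, and let $x\in KK(C,B)$. Then there are a pair $Q$ that is a stable Kirchberg algebra, an embedding $\psi:C\to Q$, and a $KK$-equivalence $y\in KK(Q,B)$ such that $y[\psi]=x$.
\end{thm}
\begin{proof}
We construct embeddings of pairs $C\subseteq Q_1\subseteq Q_2\subseteq\cdots$ and classes $y_n\in KK(Q_n,B)$ such that $y_1$ extends $x$ and $y_{n+1}$ extends $y_n$.

Let $Q_1$ be the direct sum of $C$, one copy of $\C$ for each element of $K_0(B)$, and one copy of $S^1$ for each element of $K_1(B)$. The functor $KK(-,B)$ takes countable direct sums to products (\cite[Theorem 1.12]{RS87}). So $x$ extends to a class $y_1$ that is surjective on K-theory.

Suppose that $(Q_n,y_n)$ has been constructed, and let $z_n\in K_j(Q_n)$ satisfy $y_nz_n=0$, where $j\in\{0,1\}$. By Theorem \ref{thm:geometric}, there are a split embedding $w:Q_n\to Q_n'$ and a morphism $f:S^j\to Q_n'$ with $[w]z_n=[f]$. Since $w$ is split, $y_n$ extends to a class $y_n'$ on $Q_n'$, and $y_n'[f]=0$. Apply Proposition \ref{prop:amalgam} to $f$ and the map $S^j\to0$. This gives an embedding $Q_n'\to Q_n''$ that annihilates $[f]$, and $y_n'$ extends to $Q_n''$. Finally, let $Q_n''\subseteq Q_{n+1}$ be the split embedding of Proposition \ref{prop:infinite}, and extend once more to obtain $y_{n+1}$. The image of $z_n$ in $K_j(Q_{n+1})$ is zero.

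All the K-groups are countable. We can therefore choose the $z_n$ so that, for every $m$, each homogeneous element in the kernel of $y_m$ on $K_*(Q_m)$ has image $z_n$ for some $n\geq m$. Let $Q=\varinjlim Q_n$, which is a pair, and let $\psi:C\to Q$ be the inclusion. By the Milnor sequence (\cite[Theorem 1.14]{RS87}), there is $y\in KK(Q,B)$ extending every $y_n$. By construction, $y$ is bijective on K-theory. Both $Q$ and $B$ satisfy the UCT, so $y$ is a $KK$-equivalence (\cite[Proposition 7.3]{RS87}).

It remains to show that $Q$ is a stable Kirchberg algebra. For $n\geq2$, let $p_n$ be the unit of $Q_n$. These projections form a strictly increasing approximate unit, so $Q$ is non-unital. Let $a\in Q$ be positive of norm one and let $\epsilon>0$. For all large $n$, there is a positive element of norm one in $Q_n$ within $\epsilon$ of $a$. Proposition \ref{prop:infinite} then gives $t\in Q_{n+1}$ with $\|t^*at-p_{n+1}\|<2\epsilon$. Hence, every positive element of $Q$ is Cuntz subequivalent to $a$. So $Q$ is simple and purely infinite (\cite[Proposition 4.1.1]{Ro02}). Being non-unital, it is stable.
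\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorem \ref{thm:factor} to the pair $A\oplus B$ and the class $(x,[\id_B])\in KK(A\oplus B,B)$. Let $f$ and $w$ be the restrictions of $\psi$ to $A$ and $B$. Then $[w]=y^{-1}$ and $y[f]=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose first that $B$ is stable. Apply Theorem \ref{thm:factor} to $C=C_1\oplus\dots\oplus C_n$ and $x=([\phi_1],\dots,[\phi_n])$. By Theorem \ref{thm:KP}(i), $y$ is the class of an isomorphism $Q\to B$. Let $E$ be the image of $D_Q$. The composition $C_i\to Q\to B$ is an embedding into $(B,E)$ with class $[\phi_i]$. It is asymptotically unitarily equivalent to $\phi_i$ by Theorem \ref{thm:KP}(ii).

In the unital case, repeated use of Proposition \ref{prop:unital} gives a unital pair $C$, unital embeddings $C_i\to C$, and a class $x\in KK(C,B)$ extending every $[\phi_i]$. In particular, $x[1_C]=[1_B]$. Apply Theorem \ref{thm:factor}, and put $p=\psi(1_C)\in D_Q$. The pair $pQp$ is a unital Kirchberg algebra, and $y$ restricts to a $KK$-equivalence from $pQp$ to $B$ that preserves the class of the unit. We conclude as before, with $pQp$ in place of $Q$.
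\end{proof}

\begin{rmk}\label{rmk:twist}
In Theorem \ref{thm:B}, one cannot require $E$ to be untwisted, or to have totally disconnected spectrum, even when the domain is abelian. Let $B=\K\otimes\O_\infty$. Choose an injective $^*$-homomorphism $\C\oplus S^2\to B$ that sends both $[1_\C]$ and the Bott class to the same generator of $K_0(B)\cong\Z$, as is possible by \cite[Theorem A]{Ga24}. Let $\psi$ be a map with the same class and with image in a C$^*$-diagonal $E$. The Bott class vanishes on pulling back to a totally disconnected space, so the spectrum of $E$ is not totally disconnected. If the twist were trivial, then complex conjugation of functions on the groupoid would be a conjugate-linear automorphism of $B$ extending complex conjugation on $\psi(\C\oplus S^2)$. It would fix the image of $[1_\C]$ and negate the image of the Bott class, which is impossible.
\end{rmk}

\section{Homotopies of \texorpdfstring{C$^*$}{C*}-diagonals}\label{sec:homotopy}

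In this section, we pass from common refinements to homotopies. Let $A$ be a separable nuclear C$^*$-algebra and let $\mathcal D\subseteq C([0,1],A)$ be a C$^*$-diagonal. Being maximal abelian, $\mathcal D$ is a $C([0,1])$-module, and its conditional expectation $\E$ is $C([0,1])$-linear. Evaluation at $t$ corresponds to restricting the amenable principal groupoid of $\mathcal D$ to a closed invariant set. So $D_t=\ev_t(\mathcal D)$ is a C$^*$-diagonal in $A$. Its conditional expectation is $a\mapsto\E(1\otimes a)(t)$, which is continuous in $t$, and $\mathcal D$ consists of all continuous functions $f$ with $f(t)\in D_t$ for every $t$. We write $D_0\simeq D_1$ when $D_0$ and $D_1$ are homotopic.

\begin{lem}\label{lem:homotopy}
Let $D$ and $E$ be C$^*$-diagonals in $A$.
\begin{enumerate}[(i)]
\item Homotopy is an equivalence relation, and it is preserved by automorphisms of $A$.
\item If a unitary $u\in M(A)$ is joined to $1$ by a norm-continuous path of unitaries, then $D\simeq uDu^*$.
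\item If there is an embedding $\psi:(A,D)\to(A,E)$ that is asymptotically unitarily equivalent to $\id_A$, then $D\simeq uEu^*$ for some unitary $u\in M(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Only transitivity needs an argument. Given a homotopy ending at $D$ and another starting at $D$, place them over $[0,1]$ and $[2,3]$, and use the fibre $D$ over $[1,2]$. The fibrewise expectations define a faithful conditional expectation of $C([0,3],A)$ onto the resulting abelian subalgebra. A diagonal element or free normaliser $n$ over $[0,1]$ extends to one over $[0,3]$, by taking the value $(2-t)n(1)$ on $[1,2]$ and zero on $[2,3]$. The same applies at the other end. These extensions, together with the diagonal elements and free normalisers of $C_0((1,2))\otimes A$, span $C([0,3],A)$.

(ii) Conjugate $C([0,1],D)$ by the path.

(iii) Consider the mapping cylinder
\[
Z_\psi=\{f\in C([0,1],A):f(0)\in\psi(A)\}=1\otimes\psi(A)+C_0((0,1])\otimes A.
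\]
By Lemma \ref{lem:subalgebra}, $Z_\psi\cap C([0,1],E)$ is a C$^*$-diagonal in $Z_\psi$. Its fibre at $1$ is $E$, and its fibre at $0$ is $\psi(A)\cap E$, which equals $\psi(D)$ by \eqref{eqn:free}. Choose a continuous path of unitaries $(u_t)_{t\in(0,1]}$ with $u_t\psi(a)u_t^*\to a$ as $t\to0$, for all $a\in A$. Define $\Phi:Z_\psi\to C([0,1],A)$ by
\[
\Phi(f)(t)=\begin{cases}u_tf(t)u_t^*,&t>0,\\ \psi^{-1}(f(0)),&t=0.\end{cases}
\]
This is an injective $^*$-homomorphism. It is surjective, because $u_t^*g(t)u_t\to\psi(g(0))$ for every $g\in C([0,1],A)$. The image of the diagonal under $\Phi$ is a homotopy from $D$ to $u_1Eu_1^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $D_0$ and $D_1$ be C$^*$-diagonals in a Kirchberg algebra $A$. Since $A$ has a C$^*$-diagonal, it satisfies the UCT. Apply Theorem \ref{thm:B} to the identity maps from the pairs $(A,D_0)$ and $(A,D_1)$ to $A$. By Lemma \ref{lem:homotopy}(iii), there are a C$^*$-diagonal $E\subseteq A$ and unitaries $u_0,u_1\in M(A)$ such that
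\begin{equation}\label{eqn:almost}
D_0\simeq u_0Eu_0^*\qquad\text{and}\qquad D_1\simeq u_1Eu_1^*.
\end{equation}
If $A$ is stable, then the unitary group of $M(A)$ is path connected in norm (\cite{CH87}). So $D_0\simeq D_1$ by Lemma \ref{lem:homotopy}.

If $A$ is unital, then $u_0$ and $u_1$ may have different classes in $K_1(A)$. Apply Theorem \ref{thm:B} a second time, to the identity map on $(A,E)$ and the inclusion of the abelian pair $C^*(u_0^*u_1)$ in $A$. The resulting C$^*$-diagonal $E'$ contains a unitary $w$ with $[w]=[u_0^*u_1]$ in $K_1(A)$. By Lemma \ref{lem:homotopy}(iii), we may conjugate $E'$ and $w$ by a unitary so that $E\simeq E'$. Then \eqref{eqn:almost} holds with $E'$ in place of $E$. The unitary $u_1(u_0w)^*$ has trivial $K_1$-class, so it is connected to $1$ (\cite[Theorem 1.9]{Cu81}). Therefore,
\[
D_0\simeq u_0E'u_0^*=(u_0w)E'(u_0w)^*\simeq u_1E'u_1^*\simeq D_1.\qedhere
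\]
\end{proof}

\begin{rmk}
Even when $D_0$ and $D_1$ are untwisted and have Cantor spectrum, as in \cite{SW,ES25}, our proof does not give the intermediate C$^*$-diagonals either property. We leave open the classification of these diagonals up to homotopies that keep both. We also do not know whether Theorem \ref{thm:A} holds for all stably finite classifiable C$^*$-algebras. Propositions \ref{prop:rank-one} and \ref{prop:assembly} apply to them, but the enlargements of Section \ref{sec:constructions} introduce infinite projections and would have to be replaced.
\end{rmk}

\end{document}
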